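# Weighted Fairness with Pareto Optimality: Existence, Impossibility, and a Quasipolynomial Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Segal-Halevi and Suksompong proved that WEF$(x,1-x)$ and WPROP$(x,1-x)$ allocations of additive goods exist for every $x\in[0,1]$. They asked whether Pareto optimality can be added. We answer this for both families. WPROP$(x,1-x)$ is compatible with fractional Pareto optimality for every $x$, whereas WEF$(x,1-x)$ can be guaranteed together with Pareto optimality only for $x=1$. We also reduce the computation of our allocations to mean-payoff games. Combined with a recent algorithm for those games, this finds a (weighted) EF1 and fractionally Pareto optimal allocation in quasipolynomial time.

## 1. Introduction

There are $n\ge2$ agents with weights $w_i>0$ and nonnegative additive valuations $v_i$ on a set $M$ of $m$ goods. An allocation $A=(A_1,\dots,A_n)$ partitions $M$. It is *Pareto optimal* (PO) if no allocation makes someone better off and nobody worse off. It is *fractionally Pareto optimal* (fPO) if no fractional allocation does so.

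For $x,y\in[0,1]$ write
$$t_i(S)=\max_{g\in S}v_i(g)\quad(t_i(\emptyset)=0),\qquad h_i(S)=v_i(S)-x\,t_i(S).$$
Following [1], an allocation is **WEF$(x,y)$** if
$$\frac{v_i(A_i)+y\,t_i(A_j)}{w_i}\ge\frac{h_i(A_j)}{w_j}\qquad\text{for all }i\ne j,$$
and **WPROP$(x,y)$** if
$$\frac{v_i(A_i)+y\,t_i(M\setminus A_i)}{w_i}\ge\frac{v_i(M)-nx\,t_i(M\setminus A_i)}{\sum_jw_j}\qquad\text{for all }i.$$
WEF$(1,0)$ is called WEF1, and it is EF1 when the weights are equal.

The map $c\mapsto\sum_gc_g-x\max_gc_g$ on nonnegative vectors is positively homogeneous and nondecreasing in each coordinate. We refer to this as *monotonicity of $h$*.

### Previous results

The main existence theorem of [1] gives WEF$(x,1-x)$, and hence WPROP$(x,1-x)$, without Pareto optimality. Compatibility with PO for $x<1$ is posed there as an open question. To my knowledge, general results on the line $x+y=1$ cover only its endpoints.

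- WEF1 and PO are compatible [2], extending the unweighted theorem of Barman, Krishnamurthy and Vaish [3].
- WPROP$(0,1)$ and PO can be achieved in strongly polynomial time [4].
- Barman and Verma [5] prove that fPO is compatible with *introspective* EF1, in which an agent may add any one good to her own bundle. They also state the weighted version.

Off this line, WEF$(1,1)$ is compatible with fPO even for mixtures of goods and chores, and for such mixtures this is tight [6].

For an arbitrary number of agents, the known algorithms for EF1 or WEF1 together with PO are pseudopolynomial [2, 3]. Polynomial-time computation of EF1 and fPO is a longstanding question [7, Open Question 5].

### New results

**Theorem 1.** For every instance and every $x\in[0,1]$ there is an fPO allocation with
$$\frac{v_i(A_i)+(1-x)\,t_i(M\setminus A_i)}{w_i}\ge\frac{h_i(A_j)}{w_j}\qquad\text{for all }i\ne j.\tag{1}$$
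This allocation is WPROP$(x,1-x)$. If $n=2$ or $x=1$, it is WEF$(x,1-x)$.

The last assertion is immediate from (1). For WPROP, let $\rho_i$ be the left side of (1). Summing $w_j\rho_i\ge h_i(A_j)$ over $j\neq i$ and adding $w_i\rho_i\ge v_i(A_i)$ gives
$$\rho_i\sum_jw_j\ge v_i(M)-x\sum_{j\ne i}t_i(A_j).$$
This is even the stronger property WPROP$^*(x,1-x)$ of [1]. The endpoints $x\in\{0,1\}$ of Theorem 1 correspond to results in [2, 5]. The range $0<x<1$ is new.

A *mean-payoff game* is played on a finite directed graph with integer edge weights written in binary. Each vertex belongs to Max or Min, and its owner chooses the next edge. A *mean-payoff oracle* returns the vertices from which Max can ensure a nonnegative long-run average weight.

**Theorem 2.** For rational input, including $x$, an allocation as in Theorem 1 can be computed in deterministic polynomial time with a mean-payoff oracle.

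A recent preprint [8] gives a deterministic algorithm that computes this winning set in $2^{O((\log(L+2))^2)}$ bit operations on inputs of length $L$. We use it as a black box, and only for the following corollary.

**Corollary.** The allocation of Theorem 1 can be computed in time $2^{O(\log^2L)}$, where $L$ is the input length. In particular, this holds for WEF1 and fPO, and for EF1 and fPO, with any number of agents.

Condition (1) differs from WEF$(x,1-x)$ only in that the added good need not belong to the envied agent. The next theorem shows that this difference cannot be removed, and it settles the question of [1].

**Theorem 3.** For every $x\in[0,1)$ there is an instance in which no allocation is both WEF$(x,1-x)$ and PO.

Thus WEF1 is the only member of the family that can always be combined with PO. For fPO the obstruction is stronger.

**Proposition 4.** For every $x\in[0,1)$ there is a three-agent instance in which no allocation is both WEF$(x,1)$ and fPO. Hence, for $(x,y)\in[0,1]^2$, WEF$(x,y)$ and fPO can always be achieved together if and only if $x=1$.

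## 2. Proof of Theorem 1

Put $y=1-x$ and $v_{ig}=v_i(g)$. Agents who value nothing can receive nothing, and goods that nobody values can be placed anywhere. We assume there are none of either. If fewer than two agents remain, the theorem is trivial.

We use a standard criterion for fPO.

**Lemma 5.** Suppose every good is held by an agent who values it positively. Suppose also that for all distinct agents $i_1,\dots,i_k$ and goods $g_r\in A_{i_r}$, with $i_{k+1}=i_1$,
$$\prod_{r=1}^kv_{i_{r+1}}(g_r)\le\prod_{r=1}^kv_{i_r}(g_r).\tag{2}$$
Then $A$ is fPO.

*Proof.* Consider the difference constraints $\ln\lambda_j-\ln\lambda_i\le\ln(v_{ig}/v_{jg})$, for $g\in A_i$ and $v_{jg}>0$. By (2) they have no negative cycle, so they have a solution $\lambda>0$. Every good then goes to an agent maximizing $\lambda_iv_{ig}$. Thus $A$ maximizes $\sum_i\lambda_iv_i$ over fractional allocations. ∎

We construct an allocation satisfying (1) and the hypotheses of Lemma 5.

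It suffices to treat rational data. For real data, approximate $v,w,x$ by rationals, keeping the zero pattern of $v$. Some allocation occurs infinitely often, and (1) and (2) pass to the limit. After scaling, we may therefore assume that all values and weights are integers of size at most $V$.

We may also assume $x<1$. If $x=1$, use $x'=1-1/(V^2+1)$ instead. Condition (1) for $x'$ gives
$$w_jv_i(A_i)-w_i\bigl(v_i(A_j)-t_i(A_j)\bigr)\ge-\frac{V^2}{V^2+1}>-1.$$
The left side is an integer, so (1) holds for $x=1$.

### 2.1 Integer logarithms

As in [3], we round values on a logarithmic scale and recover exact conclusions from integrality. Let $q$ be the denominator of $x$, and set
$$B=qmV,\qquad J=2^{nm},\qquad K=16nB^nJ,\qquad\varepsilon=J/K.$$
For $k\in\{1,\dots,B\}$, let $\Lambda(k)$ be a multiple of $J$ with $|\Lambda(k)-K\ln k|\le J$, computed by a fixed polynomial-time procedure. Put $\Lambda(0)=-\infty$. Since $K/B>2J$, the function $\Lambda$ is strictly increasing.

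Give the pairs $(i,g)$ distinct indices $e(i,g)\in\{0,\dots,nm-1\}$. For $v_{ig}>0$ put
$$a_{ig}=\Lambda(v_{ig})+2^{e(i,g)},\qquad\text{so that}\quad|a_{ig}-K\ln v_{ig}|\le2J.$$
For $z\in\mathbb Z^n$ define
$$E_i(z)=\{g:\ v_{ig}>0,\ \ z_i+a_{ig}\ge z_j+a_{jg}\text{ whenever }v_{jg}>0\}.$$
These sets cover $M$. They are unchanged if the same constant is added to all coordinates of $z$.

The bipartite graph joining each agent $i$ to the goods in $E_i(z)$ is a forest. Indeed, along a cycle the alternating sum of the $a_{ig}$ would vanish. Modulo $J$, that sum is a signed sum of distinct powers of two, which is nonzero and smaller than $J$ in absolute value.

### 2.2 The least covering vector

Put $H_i(S)=q\,h_i(S)$. This is an integer in $[0,B]$, it is nondecreasing in $S$, and it is positive when $v_i(S)>0$. Call $z\in\mathbb Z^n$ *covering* if
$$z_i+\Lambda\bigl(H_i(E_i(z))\bigr)\ge\Lambda(w_i)\qquad\text{for all }i.\tag{3}$$

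**Lemma 6.** There is a coordinatewise least covering vector $z^*$. Upper and lower bounds on $z^*$ can be computed in polynomial time.

*Proof.* Let $\pi_g=\max_ja_{jg}$ and $z_i=\min_g(\pi_g-a_{ig})\ge0$, both taken over pairs of positive value. Then $z_i+a_{ig}\le\pi_g$ for all such pairs, and each agent attains equality for some good. So every $E_i(z)$ is nonempty. Adding $\max_i\Lambda(w_i)-\Lambda(1)$ to all coordinates gives a covering vector. Conversely, every covering vector has $z_i\ge\Lambda(w_i)-\Lambda(B)$.

Let $z''$ be the coordinatewise minimum of covering vectors $z,z'$. If, say, $z''_i=z_i$, then $E_i(z'')\supseteq E_i(z)$, so (3) holds for $i$ at $z''$. Hence $z''$ is covering. A nonempty subset of $\mathbb Z^n$ that is bounded below and closed under minima has a least element. ∎

Write $E_i=E_i(z^*)$, and define
$$f_i(k)=z_i^*+\Lambda(k)-\Lambda(w_i),\qquad G_i(S)=q\bigl(v_i(S)+y\,t_i(E_i\setminus S)\bigr).$$
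The function $f_i$ is increasing, and $G_i(S)$ is an integer in $[0,B]$.

**Lemma 7.** Given $z^*$, one can find in polynomial time an allocation with $A_i\subseteq E_i$ and
$$f_i(H_i(A_i))\le0\le f_i(G_i(A_i))\qquad\text{for all }i.\tag{4}$$

*Proof.* **The left inequality.** Let $I$ be a nonempty set of agents, and obtain $z'$ from $z^*$ by subtracting $1$ on $I$. Then $z'$ is not covering. Agents outside $I$ still satisfy (3), so some $i\in I$ violates it. By integrality,
$$E_i(z')\supseteq X:=E_i\setminus\bigcup_{j\notin I}E_j,\qquad\text{and therefore}\qquad f_i(H_i(X))\le0.$$
Start with $I$ equal to the set of all agents. Repeatedly find an agent of $I$ satisfying this last inequality, give her the corresponding set $X$, and delete her from $I$. The result is a complete allocation satisfying all the left inequalities.

**The right inequality.** We use a top-down pass through the forest, in the spirit of [9]. Root each tree at an agent and process agents in order of depth. While the current agent $i$ has $f_i(G_i(A_i))<0$, transfer to her a child good $g$ that she does not hold.

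Such a good exists. Otherwise $E_i\setminus A_i$ contains at most her parent good. Then $G_i(A_i)\ge H_i(E_i)$, and (3) gives $f_i(G_i(A_i))\ge0$.

The transfer preserves her left inequality, because
$$H_i(A_i\cup\{g\})\le q\bigl(v_i(A_i)+y\,v_{ig}\bigr)\le G_i(A_i).$$
The previous owner keeps her left inequality by monotonicity. She is deeper in the tree and has not yet been processed. So processed agents never lose goods, and (4) holds at the end. ∎

### 2.3 Verification

Take the allocation of Lemma 7 and put $\alpha_i=e^{z_i^*/K}$. Since $A_j\subseteq E_j$,
$$\alpha_iv_{ig}\le e^{4\varepsilon}\alpha_jv_{jg}\qquad\text{for all }i,j\text{ and }g\in A_j.\tag{5}$$
By (4), $\alpha_jH_j(A_j)\le e^{2\varepsilon}w_j$ and $\alpha_iG_i(A_i)\ge e^{-2\varepsilon}w_i$. By (5) and monotonicity of $h$, $\alpha_iH_i(A_j)\le e^{4\varepsilon}\alpha_jH_j(A_j)$. Together these give
$$w_iH_i(A_j)\le e^{8\varepsilon}\,w_jG_i(A_i).$$
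Both products are integers of size at most $B^2$, and
$$e^{8\varepsilon}-1\le e^{4n\varepsilon}-1\le\frac1{2B^n}.$$
Hence $w_iH_i(A_j)\le w_jG_i(A_i)$, which implies (1).

Multiplying (5) around a cycle gives (2) up to a factor $e^{4n\varepsilon}$. Both sides of (2) are integers of size at most $B^n$, so (2) holds exactly. Every good is held by an agent who values it positively. Lemma 5 completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

It remains to compute $z^*$. A *monotone circuit* uses only AND and OR gates and constants. The following connection with games is a form of a known one [10].

**Lemma 8.** For each $i\in\{0,\dots,n\}$, let $C_i$ be a monotone circuit whose inputs are statements "$z_i\ge z_j+c$". Here $j$ and the integer $c$ may vary, but the left side is always $z_i$. One oracle call decides whether some $z\in\mathbb Z^{n+1}$ makes all the circuits true.

*Proof.* Represent the constants true and false by $z_i\ge z_i$ and $z_i\ge z_i+1$. The vertices of the game are the gates and inputs. From a gate, play moves with weight $0$ to one of its arguments, chosen by Max at OR gates and by Min at AND gates. From an input "$z_i\ge z_j+c$", play moves to the output of $C_j$ with weight $-c$. We claim that a solution exists if and only if Max wins from every output.

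Given a solution, Max can keep play on true vertices. Every input visited has $-c\ge z_j-z_i$. These bounds telescope, so the total weight stays bounded below and Max wins.

Conversely, Max has a single positional strategy that wins from all her winning vertices [11]. For each $i$, collect the inputs of $C_i$ reachable from its output under this strategy. These difference constraints have no cycle with $\sum c>0$, since Min could repeat such a cycle forever. So they have an integer solution, and it makes every circuit true. ∎

Polynomial-size monotone circuits for weighted thresholds are due to Beimel and Weinreb [12]. We include a short construction.

**Lemma 9.** Given nonnegative integers $c_1,\dots,c_m$ and $T\ge1$ in binary, one can build in polynomial time a monotone circuit testing $\sum_gc_g\xi_g\ge T$ for $\xi\in\{0,1\}^m$.

*Proof.* Unweighted thresholds have polynomial-size monotone circuits. Indeed, at least $r$ of the first $k$ inputs are true if and only if either $r$ of the first $k-1$ are, or the $k$th input and $r-1$ of the first $k-1$ are.

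Choose the least $b$ such that $2^b$ exceeds $T$ and every $c_g$. Add an always-true input of weight $2^b-T$. We must test whether the carry into binary position $b$ is positive when the selected weights are added.

Every carry is at most $m+1$, so we represent carries in unary. The next carry is at least $r$ exactly when the current carry, plus the number of selected weights having a $1$ in the current position, is at least $2r$. This is an unweighted threshold. ∎

The obstacle to applying Lemma 8 directly is that the threshold in (3) depends on $z_i$. We remove it by scaling. Maintain $U\in\mathbb Z^n$ and a power of two $\Delta$ with
$$U_i-\Delta<z_i^*\le U_i\qquad\text{for all }i.\tag{6}$$
Lemma 6 supplies initial values of polynomial bit length. If $\Delta=1$, then $U=z^*$. Otherwise consider the following system in $z$:
$$\begin{gathered}\text{for every }i\text{ there is }\mu\in\{U_i-\Delta/2,\ U_i\}\text{ such that}\\ z_i\ge\mu\quad\text{and}\quad\mu+\Lambda\bigl(H_i(E_i(z))\bigr)\ge\Lambda(w_i).\end{gathered}\tag{7}$$

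Every solution of (7) is covering, so it is at least $z^*$. Moreover, $z^*+(\Delta/2-1)\mathbf 1$ is a solution. To see this, let $\mu$ be the smallest candidate that is at least $z_i^*$. By (6) it exists and is at most $z_i^*+\Delta/2-1$, and translation does not change $E_i$.

Let $U_i'$ be the minimum of $z_i$ over all solutions of (7). We have shown that
$$z_i^*\le U_i'\le z_i^*+\Delta/2-1.$$
So $(U',\Delta/2)$ satisfies (6), and polynomially many rounds determine $z^*$.

It remains to compute $U'$. For fixed $\mu$, the last condition in (7) says $H_i(E_i(z))\ge T$, for an integer $T\in[1,B+1]$ found by binary search. For every $S$,
$$H_i(S)=\min_{g\in M}\bigl(q\,v_i(S)-qx\,v_{ig}\,[g\in S]\bigr).$$
Thus $H_i(S)\ge T$ is an AND of $m$ threshold conditions with nonnegative integer weights.

The statement $g\in E_i(z)$ is false if $v_{ig}=0$. Otherwise it is an AND of statements $z_i\ge z_j+a_{jg}-a_{ig}$. Introduce an origin variable $z_0$ and write $z_i\ge\mu$ as $z_i\ge z_0+\mu$. Any solution can be translated so that $z_0=0$.

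By Lemma 9, system (7) now has the form required by Lemma 8, with circuits of polynomial size. An additional bound $z_k\le c$ is expressed by taking $C_0$ to be "$z_0\ge z_k-c$". Binary search over $c\in[U_k-\Delta/2,\,U_k+\Delta/2]$ finds each $U_k'$.

This computes $z^*$ in polynomial time with the oracle. Lemma 7 then gives the allocation. ∎

## 4. Proof of Theorem 3

Fix $x<1$, put $y=1-x>0$, and fix a rational $\eta\in(0,y/100]$. The auxiliary notation of Sections 2 and 3 is no longer in use.

In the construction, one agent, the *pivot*, can be supplied with goods of three types. Fairness constraints among the other agents make each type behave as if it had a fixed opening cost and a unit cost. Pareto optimality forces the cheapest type for the quantity that the pivot receives. We choose the costs so that, for every quantity, the cheapest type is unfair.

### 4.1 Three cost functions

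Let $\sigma_1=\sigma_2=1$ and $\sigma_3=2$.

**Lemma 10.** There are an even integer $a\ge2$ and rationals $c_s\in(1-\eta,1+\eta)$ and $F_s>0$, for $s=1,2,3$, with the following properties. For integers $\ell\ge0$ put
$$D_s(\ell)=F_s+c_s\ell,\qquad D(\ell)=\min\{D_s(\ell):\sigma_s\mid\ell\}.$$
Call $s$ *cheapest at $\ell$* if $\sigma_s\mid\ell$ and $D_s(\ell)=D(\ell)$. Then:

- **(a)** $D_s(\ell)\ge D(\ell)-4\eta$ for all $s,\ell$.
- **(b)** If $s$ is cheapest at $\ell$, then $c_s(\ell+y\sigma_s)<a$ ("low") or $c_s(\ell-x\sigma_s)>a$ ("high").
- **(c)** $F_s+F_{s'}>D(\ell)+1$ for all $s,s'$ and all $\ell\le4a$.

*Proof.* Put
$$\bar c_1=\frac a{a+y},\qquad\bar c_2=\frac a{a+1+y},\qquad\bar c_3=\frac a{a+2y}.$$
Then $\bar c_2\le\bar c_3<\bar c_1$, with equality only when $y=1$. Clearing denominators shows that $2\bar c_3-\bar c_1-\bar c_2$ has the sign of $a(1-2y)-2y^2$. This is negative if $y\ge1/2$. Choose $a$ even and so large that it is positive if $y<1/2$, and that all $\bar c_s>1-\eta$.

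In each case below we choose rationals $c_s\in(1-\eta,1+\eta)$ close to $\bar c_s$, so that $c_2<c_3<c_1$ and $2c_3-c_1-c_2$ keeps its sign. We then fix a rational $\zeta$ with
$$0<\zeta<\min\{\eta,\ |2c_3-c_1-c_2|/2\}.$$
The $F_s$ are specified in terms of a large integer $F$.

**Case $y<1/2$.** Take $c_1>\bar c_1$, $c_2>\bar c_2$ and $c_3<\bar c_3$, with $c_1(a-1+y)<a$. Set
$$D_1(a+1)=F,\qquad D_2(a+1)=F+\zeta,\qquad D_3(a)=F-c_1-\zeta.$$

- For $\ell\le a-1$, every type is low.
- At $\ell=a$, only type 3 is cheapest. It is low, since $c_3(a+2y)<a$.
- At the odd number $\ell=a+1$, only type 1 is cheapest. It is high, since $c_1(a+y)>a$.
- For $\ell\ge a+2$, we have $D_3(\ell)-D_2(\ell)\ge2c_3-c_1-c_2-2\zeta>0$, so type 3 is not cheapest. Types 1 and 2 are high, since $c_2(a+1+y)>a$.

**Case $y\ge1/2$.** Take $c_1<\bar c_1$, $c_2<\bar c_2$ and $c_3>\bar c_3$, with $c_2(a+2+y)>a$. Set
$$D_1(a+1)=F+\zeta,\qquad D_2(a+1)=F,\qquad D_3(a+2)=F+c_2-\zeta.$$

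- For $\ell\le a$, we have $D_3(\ell)-D_1(\ell)\ge c_1+c_2-2c_3-2\zeta>0$, so type 3 is not cheapest. Types 1 and 2 are low, since $c_1(a+y)<a$.
- At $\ell=a+1$, only type 2 is cheapest. It is low, since $c_2(a+1+y)<a$.
- At $\ell=a+2$, only type 3 is cheapest. It is high, since $c_3(a+2y)>a$.
- For $\ell\ge a+3$, every type is high.

This proves (b). Part (a) is trivial for $s=1,2$. In both cases,
$$D_3(a+1)\ge F-2\eta-\zeta\ge\max\{D_1(a+1),D_2(a+1)\}-4\eta.$$
Since $c_2<c_3<c_1$, part (a) follows by comparing $D_3$ with $D_2$ for $\ell\ge a+1$ and with $D_1$ for $\ell\le a+1$. Finally, the differences $F_s-F$ do not depend on $F$, so positivity and (c) hold for large $F$. ∎

### 4.2 The instance

Put $\tau=1+10\eta$ and $\kappa=1+3y/2$. Choose a rational $\theta\in(0,\eta/4]$ so small that, for the finitely many pairs $(s,\ell)$ with $0\le\ell\le4a$,
$$\sigma_s\mid\ell\ \text{ and }\ D_s(\ell)\le D(\ell)+4\theta\quad\Longrightarrow\quad s\text{ is cheapest at }\ell,\tag{8}$$
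$$c_s(\ell+y\sigma_s)<a\quad\Longrightarrow\quad(1+2\theta)\,c_s(\ell+y\sigma_s)<a.\tag{9}$$
Since $\eta\le y/100$,
$$(1+\theta)\tau<1+\frac y4\le\frac\kappa{1+y},\qquad(1-\eta)(1+2y)>\kappa.\tag{10}$$

Choose $\delta\in(0,\theta]$ such that $1/\delta$ and $\tau/\delta$ are integers. Let $R\ge4$ be an integer that is sufficiently large in terms of the parameters chosen so far. Let $N\ge4a+3R$ be a power of two. Below, $d$ always denotes a power of two, possibly $1$.

Each good has a fixed *price* $p(g)>0$. There are three kinds of goods.

- **Blocks.** For each type $s$ and each $d$ with $\sigma_s\le d\le N$, there are $N/d$ blocks of type $s$ and *size* $d$. Those of size $\sigma_s$ are *leaves*, and the one of size $N$ is the *root*. A non-root block has price $c_sd$. The root has price $c_sN+F_s$.
- **Tokens.** For each $d\le N/2$, there are $Q$ tokens of size $d$ and price $\tau d$.
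- **Coins.** There are $W/\delta$ coins, each of price $\delta$.

The agents are listed in the table. All unlisted values are zero.

| Agent | Number | Weight | Values |
|---|---|---|---|
| Bank | $1$ | $W$ | Every good at its price |
| Pivot | $1$ | $a$ | Every leaf at its size |
| $(s,d)$-keeper, for $\sigma_s\le d\le N/2$ | $N/(2d)$ | $\kappa d$ | Type-$s$ blocks of sizes $d$ and $2d$, and tokens of size $d$, at their sizes |
| $d$-collector, for $d\le N/2$ | $1$ | $Rd$ | Coins at their price; tokens of size $d$ at $1+\theta$ times their price |
| Leaf collector | $1$ | $R$ | Coins at their price; leaves at $1+\theta$ times their price |

Choose an integer $Q>\sum_{i\ne\text{bank}}(w_i+1)$. Last, choose an integer $W$ that is sufficiently large in terms of everything else.

Suppose, for a contradiction, that $A$ is WEF$(x,y)$ and PO. Nobody holds a good that she values at zero, since it could be moved to the bank. Write $h_p$ for the bank's function $h$.

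### 4.3 Step 1: comparisons with the bank

Let $P$ be the total price of blocks and tokens. For every other agent $i$, the bank's fairness condition gives $h_p(A_i)\le w_i(1+P/W)$. For $W\ge P$, this limits $A_i$ to $1+2w_i/\delta$ coins. So $h_p(A_i)$ lies in a finite set that does not depend on $W$. For large $W$ it follows that
$$h_p(A_i)\le w_i\qquad\text{for every }i\ne\text{bank}.\tag{11}$$

In particular, agent $i$ holds at most $w_i+1$ tokens. By the choice of $Q$, the bank holds a token of every size. It also holds all but a bounded number of coins, where the bound does not depend on $W$.

Consequently, in each collector's fairness condition towards the bank, the right side is at least $1-O(1/W)$. A $d$-collector values any one good at most $2d$, and the leaf collector values any one good at most $3$. Let $u$ be the leaf collector's utility. For large $W$,
$$\text{each $d$-collector has utility at least }(R-3)d,\qquad u\ge R-4.\tag{12}$$

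Let $\ell$ be the pivot's utility, which is an integer. From (11) we get $u\le(1+\theta)(R+3)\le2R$. We also get $(1-\eta)(\ell-2)\le a$, so $\ell\le4a$.

### 4.4 Step 2: every $(s,d)$-keeper holds total size exactly $2d$

The $d$-collector holds coins of total price less than $\tau d$. Otherwise she could exchange coins of total price exactly $\tau d$ for one of the bank's size-$d$ tokens. She would gain and the bank would be indifferent, contradicting PO.

By (12), her tokens therefore have total size at least $(R-5)d/((1+\theta)\tau)$. If an $(s,d)$-keeper held total size at most $d$, the keeper's fairness condition towards this collector would give
$$\frac{1+y}\kappa\ge\frac1R\left(\frac{R-5}{(1+\theta)\tau}-1\right).$$
By (10), this is false for large $R$.

If the keeper held total size at least $3d$, monotonicity of $h$ and (10) would show that her bundle has
$$h_p\ge(1-\eta)(3d-2xd)=(1-\eta)(1+2y)d>\kappa d.$$
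This contradicts (11). Her total size is a multiple of $d$, so it equals $2d$.

### 4.5 Step 3: the cost inequality

Let $S_s$ be the total size of all non-root blocks of type $s$. For each $d$, the $(s,d)$-keepers together hold size $N$. So the type-$s$ keepers together hold size $S_s$.

Let $e_s\in\{0,1\}$ indicate whether a keeper holds the root of type $s$. Let $T_s$ be the total size of the tokens held by type-$s$ keepers, and put $T=T_1+T_2+T_3$. Then
$$\text{the non-root type-$s$ blocks not held by keepers have total size }e_sN+T_s.\tag{13}$$
The total price held by the type-$s$ keepers is
$$c_sS_s+e_sF_s+(\tau-c_s)T_s\ \ge\ c_sS_s+e_sF_s+9\eta T_s.$$
Let $C$ be the total price of the leaf collector's coins. Her bundle has price
$$\frac u{1+\theta}+\frac{\theta C}{1+\theta}.\tag{14}$$

Choose a type $s^*$ that is cheapest at $\ell$, and define another allocation $A'$.

- Every $d$-collector keeps her bundle.
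- Every $(s^*,d)$-keeper gets one type-$s^*$ block of size $2d$. This frees all leaves of type $s^*$.
- For $s\ne s^*$, every $(s,d)$-keeper gets two type-$s$ blocks of size $d$.
- The pivot gets type-$s^*$ leaves of total size $\ell$.
- The leaf collector gets as many type-$s^*$ leaves as possible without exceeding utility $u$. She then gets the fewest coins needed to reach utility at least $u$.
- The bank gets everything else.

There are enough leaves, because $N\ge4a+3R$, $\ell\le4a$ and $u\le2R$. The leaf collector needs coins of total price less than $3$, and these are available for large $W$. Her utility is below $u+\delta$. By the formula in (14), her new bundle has price at most $u/(1+\theta)+4\theta$.

Every agent other than the bank is at least as well off in $A'$ as in $A$. By PO, the bank is not better off. So the total price held by the other agents in $A$ is at most that in $A'$. Cancelling common terms gives
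$$\sum_se_sF_s+9\eta T+p(A_{\rm pivot})+\frac{\theta C}{1+\theta}\le D(\ell)+4\theta.\tag{15}$$

### 4.6 Step 4: only one cheapest type is used

Put $\Gamma=D_1(4a)+1$, which does not depend on $R$. By (15), $T\le\Gamma/(9\eta)$ and $C\le2\Gamma/\theta$.

If every $e_s$ were zero, (13) would give $u\le C+2T$. For large $R$ this contradicts (12). By (15) and Lemma 10(c), no two of the $e_s$ equal $1$. So $e_r=1$ for exactly one type $r$.

By (13), the pivot's leaves of other types have total size at most $T$. Hence $p(A_{\rm pivot})\ge c_r\ell-2\eta T$, and (15) yields
$$D_r(\ell)+7\eta T\le D(\ell)+4\theta.$$
Lemma 10(a) now gives $7\eta T\le4\eta+4\theta\le5\eta$. Since $T$ is a nonnegative integer, $T=0$.

By (13), all leaves held by the pivot or the leaf collector have type $r$. In particular $\sigma_r\mid\ell$. By (8), $r$ is cheapest at $\ell$.

### 4.7 Step 5: the contradiction

Apply Lemma 10(b). If $r$ is high, then $h_p(A_{\rm pivot})=c_r(\ell-x\sigma_r)>a$, contradicting (11).

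So $r$ is low. The pivot values the leaf collector's bundle at $(u-C)/((1+\theta)c_r)$. Combining (9), the pivot's fairness condition towards the leaf collector, and (12), we obtain
$$\frac1{(1+2\theta)c_r}>\frac{\ell+y\sigma_r}a\ge\frac1R\left(\frac{R-4-2\Gamma/\theta}{(1+\theta)c_r}-2\right).$$
As $R\to\infty$, the right side tends to $1/((1+\theta)c_r)$. So this fails for large $R$.

The requirements on $R$ in Steps 2, 4 and 5 involve only parameters fixed before $R$. They do not involve $N$, $Q$, $W$ or $A$. This proves Theorem 3. ∎

## 5. Proof of Proposition 4

Choose an integer $W>2/(1-x)$ and put $k=3W+1$. The three agents have weights $W,1,1$, and their values are as follows.

| | One good $g$ | Each of $k$ red goods | Each of two blue goods |
|---|---|---|---|
| Agent 1 | $k$ | $1$ | $0$ |
| Agent 2 | $0$ | $1$ | $1$ |
| Agent 3 | $2k$ | $0$ | $1$ |

Suppose an allocation is WEF$(x,1)$ and fPO. Then nobody holds a good that she values at zero.

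- Agent 1 holds $g$. Otherwise her condition towards agent 3 requires $2k/W\ge(1-x)k$, which is false.
- Agent 3 holds a blue good. Otherwise her condition towards agent 2 requires $1\ge2-x$, which is false.
- Agent 2 holds a red good. Otherwise her condition towards agent 1 requires $3\ge(k-x)/W$, which is false.

Now let agent 1 give a $1/k$ fraction of $g$ to agent 3, let agent 3 give a blue good to agent 2, and let agent 2 give a red good to agent 1. Agents 1 and 2 are indifferent, and agent 3 gains $1$. This contradicts fPO.

For the characterization, WEF$(x,y)$ implies WEF$(x,1)$, so no $x<1$ works. For $x=1$, Theorem 1 gives an fPO allocation that is WEF$(1,0)$, and hence WEF$(1,y)$ for every $y$. ∎

## 6. What remains open

Theorem 2 does not give a polynomial-time algorithm for EF1 and fPO, although one would follow from a polynomial-time algorithm for mean-payoff games. The number of agents in Theorem 3 is large and depends on $x$. I do not know whether three agents suffice for PO, as they do for fPO.
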